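\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tth}{\tilde\theta}
\newcommand{\eps}{\varepsilon}

\title{Global identifiability of deep feedforward ReLU networks\\ from a finite sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known results on the global identifiability of deep ReLU networks assume that the function of the network is observed on a set with nonempty interior. In practice, only finitely many values are available.

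We show that, for almost every parameter satisfying a rank condition, a finite subset of the domain carries the same information as the whole domain. We then determine which architectures have an identifiable parameter: they are those without two consecutive hidden layers of width one. For each of them, $D+1$ scalar values identify every parameter of a nonempty open set among all parameters, modulo permutation and positive rescaling. Here $D$ is the number of parameters minus the number of hidden neurons. No set of fewer than $D$ values has this property.
\end{abstract}

\section{Introduction}

Reordering the neurons of a hidden layer, or rescaling a neuron by a positive factor, does not change the function $f_\theta$ implemented by a ReLU network. Parameters related by these operations are called \emph{equivalent}. Whether the values of $f_\theta$ on a set $\Omega$ determine $\theta$ up to equivalence decides whether queries can reveal the weights, and whether fitting the data recovers the hidden features.

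Bona-Pellissier, Bachoc and Malgouyres \cite{BBM} prove that two parameters whose functions coincide on $\Omega$ are equivalent, provided that both satisfy a set of conditions $\Pbf$. These conditions force the widths to be non-increasing and $\Omega$ to have nonempty interior. The authors leave global identifiability from a finite set as an open problem. Grillo and Mont\'ufar \cite{GM} have since shown that every architecture whose input and hidden widths are at least two has an open set of parameters that are determined, among all parameters, by their function.

This article has two main results. The first (Theorem \ref{finite}) says that, for almost every parameter satisfying a rank condition, $\Omega$ can be replaced by a finite subset, and that recovery from this subset is Lipschitz stable. The rank condition follows almost everywhere from $\Pbf$, so the theorem of \cite{BBM} holds with a finite sample (Corollary \ref{corP}).

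The second (Theorem \ref{main}) covers every architecture and counts the samples. If two consecutive hidden layers have width one, no parameter is identifiable. In all other cases, $D+1$ values identify an open set of parameters, with no assumption on the competing network. At least $D$ values are needed, so the count is optimal up to one value. We do not decide whether this last value can always be saved.

Section \ref{related} reviews earlier work and Section \ref{nn} fixes the notation. The results are stated and discussed in Section \ref{results}. Section \ref{sketch} outlines the proofs, which are given in full in the appendices.

\section{Related work}\label{related}

\subsection{Identifiability}

Phuong and Lampert \cite{PL} identify suitable networks with non-increasing widths among generic competitors. Rolnick and Kording \cite{RK} reconstruct a network from the intersections of the boundaries of its linear regions. Building on this, Grigsby, Lindsey and Rolnick \cite{GLR} treat architectures with no hidden layer narrower than the input. The most general existence result is that of \cite{GM}, quoted above. For bottleneck networks with two hidden layers, \cite{GGM} describes all the generic parameters that implement the same function as a given generic one. All these works observe the function on a set with nonempty interior.

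\subsection{Finite samples and inverse stability}

For deep ReLU networks, \cite{SG,BMB} obtain identifiability from a finite set, but only among nearby parameters. For one hidden layer with $m$ neurons and input dimension $d$, Xia and Xu \cite{XX} show that $(2m+2)md$ points adapted to a generic network determine its function among irreducible networks of that width. They also show that no finite set works for all networks.

The situation is different for analytic activations. There, $2P+1$ generic points separate all the functions of a model with $P$ parameters; see \cite{Sontag} for the principle, and \cite{GT} for $\tanh$ networks and stability. That argument is unavailable here, since distinct ReLU functions can agree on an open set. Inverse stability fails in general for ReLU networks \cite{PRV}.

We borrow two ideas. Comparing tangent spaces at two preimages of a generic point (Lemma \ref{key}) comes from rigidity theory \cite{Connelly,GTT}. Composing zigzag functions is a standard way to create linear regions \cite{MPCB}.

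\section{Neural networks}\label{nn}

\subsection{Parameterization}

An architecture is a list of positive integers $(n_0,\dots,n_{L+1})$ with $L\ge1$, and we write $d=n_0$. Unlike \cite{BBM}, we number the layers from input to output. A parameter $\theta\in\Theta$ consists of matrices $M^k\in\RR^{n_k\times n_{k-1}}$ and vectors $b^k\in\RR^{n_k}$, for $1\le k\le L+1$. With $\sigma(t)=\max(t,0)$, we set
\[
a^0=x,\qquad z^k=M^ka^{k-1}+b^k,\qquad a^k=\sigma(z^k),\qquad f_\theta(x)=z^{L+1}.
\]
The number of parameters minus the number of hidden neurons is
\[
D=n_{L+1}+\sum_{k=1}^{L+1}n_kn_{k-1}.
\]

\subsection{Activation patterns}

A \emph{pattern} is a list $s=(s^1,\dots,s^L)$ with $s^k\in\{0,1\}^{n_k}$. Replacing $\sigma$ in layer $k$ by coordinatewise multiplication by $s^k$ gives a function $f^s_\theta(x)$, polynomial in $\theta$ and affine in $x$. A neuron is \emph{active} at $x$ if its preactivation is positive. The active neurons define the pattern $s$ of $\theta$ at $x$, and then $f_\theta(x)=f_\theta^s(x)$. The point $x$ is \emph{regular} if no hidden preactivation vanishes at $x$.

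\subsection{Equivalence and identifiability}

A \emph{rescaling} multiplies the inward weights and the bias of a hidden neuron by some $\lambda>0$, and divides its outward weights by $\lambda$. We write $\theta\sim\tth$ if $\tth$ is obtained from $\theta$ by rescalings and by permutations within hidden layers.

\begin{df}
A parameter $\theta$ is \emph{identifiable from} $\Omega\subset\RR^d$ if every $\tth\in\Theta$ with $f_{\tth}=f_\theta$ on $\Omega$ satisfies $\tth\sim\theta$. A \emph{measurement} is the evaluation of one output coordinate at one point. Identifiability from a set of measurements is defined in the same way.
\end{df}

\section{Main results}\label{results}

\subsection{Conditions}

\begin{df}
The pair $(\theta,\Omega)$ satisfies the condition $\Rbf$ if there is a finite set $X\subset\Omega$ of regular points such that $\theta'\mapsto(f_{\theta'}(x))_{x\in X}$ has rank $D$ at $\theta$.
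\end{df}

This rank is the functional dimension of \cite{GLMW} on $X$, and it never exceeds $D$.

We also recall the conditions of \cite{BBM}. Let $\Omega_k=a^k(\Omega)$, let $h_k(y)=\sigma(M^ky+b^k)$, and let $g_k$ be the map from layer $k$ to the output. The conditions $\Pbf$ ask, for each $1\le k\le L$, for a finite cover $\Pi_k$ of $\RR^{n_k}$ by closed polyhedra with nonempty interior on which $g_k$ is affine, such that:
\begin{itemize}
\item[$\Pbf.a)$] $M^k$ has full row rank;
\item[$\Pbf.b)$] each hyperplane $\{M^k_{i,.}y+b^k_i=0\}$ meets the interior of $\Omega_{k-1}$;
\item[$\Pbf.c)$] if $\Delta\in\Pi_k$ contains a point of $\Omega_k$ whose coordinate $i$ is zero, then column $i$ of the linear part of $g_k$ on $\Delta$ is nonzero;
\item[$\Pbf.d)$] if a hyperplane meets the interior of $\Omega_{k-1}$, the intersection is not contained in $\bigcup_{\Delta\in\Pi_k}\partial h_k^{-1}(\Delta)$.
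\end{itemize}
Theorem 7 of \cite{BBM} states that $\theta\sim\tth$ if both satisfy $\Pbf$ on $\Omega$ and $f_\theta=f_{\tth}$ on $\Omega$.

\subsection{Main theorems}

\subsubsection{Identifiability statements}

\begin{thm}\label{finite}
Fix any architecture and any $\Omega\subset\RR^d$. For almost every $\theta$ such that $(\theta,\Omega)$ satisfies $\Rbf$, there is a finite set $X\subset\Omega$ with the following properties.
\begin{enumerate}
\item Every $\tth\in\Theta$ with $f_{\tth}=f_\theta$ on $X$ satisfies $f_{\tth}=f_\theta$ on $\Omega$. These $\tth$ form finitely many equivalence classes.
\item If $\theta$ is identifiable from $\Omega$, there are $\delta_0,\Gamma>0$ such that every $\tth\in\Theta$ with
\[
\delta:=\max_{x\in X}\|f_{\tth}(x)-f_\theta(x)\|\le\delta_0
\]
is equivalent to a parameter at distance at most $\Gamma\delta$ from $\theta$.
\end{enumerate}
If $\Omega$ is bounded or semialgebraic, then $\Rbf$ holds for almost every $\theta$ that is identifiable from $\Omega$. For such $\Omega$ and almost every $\theta$, identifiability from $\Omega$ is therefore equivalent to identifiability from a finite subset of $\Omega$.
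\end{thm}

\begin{coro}\label{corP}
Fix $\Omega\subset\RR^d$. Almost every $\theta$ satisfying $\Pbf$ on $\Omega$ satisfies $\Rbf$. Hence, for almost every such $\theta$, there is a finite $X\subset\Omega$ such that every $\tth$ satisfying $\Pbf$ on $\Omega$ and $f_{\tth}=f_\theta$ on $X$ is equivalent to $\theta$.
\end{coro}

The next theorem puts no condition on $\tth$, allows any widths, and gives the size of the sample.

\begin{thm}\label{main}
For any architecture, the following are equivalent.
\begin{enumerate}
\item Some parameter is identifiable from $\RR^d$.
\item No two consecutive hidden layers have width one.
\item For every nonempty open $\Omega\subset\RR^d$, there are $D+1$ measurements at points of $\Omega$, and a nonempty open set $U\subset\Theta$, such that every $\theta\in U$ is identifiable from these measurements.
\end{enumerate}
Moreover, for any fixed set of fewer than $D$ measurements, the parameters identifiable from it form a null set.
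\end{thm}

\subsubsection{An application to risk minimization}

Let $x_1,x_2,\dots$ be independent with a common law whose support $\Omega$ is bounded or semialgebraic. Let $\ell\ge0$ be a loss such that $\ell(y,y')=0$ implies $y=y'$. The next statement is the empirical counterpart of the result of \cite{BBM} on the population risk.

\begin{coro}\label{risk}
For almost every $\theta$ identifiable from $\Omega$, there is almost surely an $n$ such that
\[
\sum_{i=1}^n\ell\big(f_{\tth}(x_i),f_\theta(x_i)\big)>0\qquad\text{for every }\tth\not\sim\theta.
\]
\end{coro}

\subsection{Discussion on the conditions}

\subsubsection{Illustrative counter-examples}

The first example shows that the hypothesis on $\tth$ cannot be dropped from the theorem of \cite{BBM} or from Corollary \ref{corP}, even generically. It also shows that $\Rbf$ does not imply identifiability.

\begin{ex}
In the architecture $(2,2,2,1)$, take $\theta$ close to
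\[
z^1=x,\qquad M^2=\begin{pmatrix}1&-2\\-2&1\end{pmatrix},\qquad b^2=\begin{pmatrix}1\\1\end{pmatrix},\qquad M^3=\begin{pmatrix}1&1\end{pmatrix},\qquad b^3=0.
\]
Let $\Omega$ be the union of small balls around $(0,0)$, $(1,1)$, $(-3,-1)$ and $(-1,-3)$. Then $\Pbf$ holds. In particular, the two lines carrying the kinks near $(1,1)$ also cross the last two balls, where $f_\theta$ is constant. Define $\tth$ by
\[
\tilde z^1=M^2z^1+b^2,\qquad \tilde z^2=(M^2)^{-1}(\tilde a^1-b^2),\qquad f_{\tth}=M^3(M^2\tilde a^2+b^2)+b^3.
\]
Both outputs equal $M^3(M^2\sigma(z^1)+b^2)+b^3$ on the first ball, $M^3\sigma(M^2z^1+b^2)+b^3$ on the second, and $M^3b^2+b^3$ on the other two. The first-layer hyperplanes differ, so $\tth\not\sim\theta$.
\end{ex}

The second example shows that, for a general $\Omega$, the size of $X$ in Theorem \ref{finite} is not bounded by a polynomial in $D$.

\begin{ex}
Take the architecture $(2r-1,2,1)$, for which $D=4r+1$. View the input space as $\{(u,v)\in\RR^r\times\RR^r:\sum_i(u_i-v_i)=1\}$. For $I\subset\{1,\dots,r\}$, let
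\[
z_I=\sum_{i\in I}u_i+\sum_{i\notin I}v_i,\qquad f_I=\sigma(z_I)+\sigma(z_{I^c}),
\]
and let $\theta$ implement $f_\emptyset$. On the line $L_i=\{(te_i,(t-1)e_i):t\in\RR\}$, each $f_I$ equals $\sigma(t)+\sigma(t-1)$, which has a unique representation with two neurons. So the networks that agree with $\theta$ on all the $L_i$ are exactly the $f_I$.

For each proper nonempty $I$, choose $x_I$ at which $z_I>0$ and $z_J<0$ for all $J\ne I$. To do so, take $u_i>v_i$ on $I$ and $u_i<v_i$ off $I$, then add a common constant to all coordinates. Let $\Omega$ consist of the $L_i$ and the $x_I$. Then $\theta$ is identifiable from $\Omega$, but $f_I$ differs from $f_\emptyset$ on $\Omega$ only at $x_I$ and $x_{I^c}$. Every identifying subset thus has at least $2^{r-1}-1$ points. The same argument applies to all parameters near $\theta$.
\end{ex}

\subsubsection{Comparison with the existing work}

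Corollary \ref{corP} strengthens the theorem of \cite{BBM} outside a null set of parameters $\theta$. It says nothing on that null set.

Theorem \ref{main} contains the existence theorem of \cite{GM} and goes further in three ways. It replaces the whole function by $D+1$ values. It covers one-dimensional inputs and hidden layers of width one. It also shows that the remaining architectures have no identifiable parameter. The open set $U$ cannot be expected to have full measure, since a deep network has an open set of parameters with a neuron that is never active.

\section{Sketch of the proofs}\label{sketch}

\subsection{Reduction to a finite sample}

Suppose $\tth$ agrees with a generic $\theta$ on a sample of rank $D$. The data contain $D$ algebraically independent numbers, so $\tth$ is itself generic up to rescaling. It is therefore an isolated solution, and there are finitely many classes of solutions. One more point eliminates each unwanted class.

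\subsection{Identification from $D+1$ values}

We build a sample in which almost any one point can be deleted without lowering the rank. Differentiating the interpolation equations with respect to such a point shows that $\tth$ has the correct derivative there. One extra value thus yields first-order information at many points.

Next, the indicator that a neuron in the last hidden layer of $\tth$ is active is a tangent vector to the model at $\theta$, with rational entries. The sample is designed so that there are very few such vectors. This forces the last layer of $\tth$ to have a constant pattern on a subsample, where we can argue by induction. The parameters are then recovered from the first layer to the last. The few points without first-order information are handled by inequalities.

\section{Conclusion}

For almost every parameter, global identifiability of a deep ReLU network on a bounded or semialgebraic domain is a property of a finite sample. In every architecture that has an identifiable parameter, the least number of measurements identifying a nonempty open set of parameters is $D$ or $D+1$. We leave open which value occurs. We also leave open whether a polynomial number of points suffices for almost every parameter identifiable from $\RR^d$. Our proofs do not provide an efficient recovery algorithm.

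\appendix

\section{Preliminary results}

We use the following facts on semialgebraic sets \cite[Chapter 2]{BCR}. They are stable under first-order definitions, and their dimension does not increase under semialgebraic maps. A discrete one is finite, and one of positive measure has nonempty interior. Finally, $\dim(\overline S\setminus S)<\dim S$ for $S\neq\emptyset$.

\subsection{Generic parameters}

Let $K\subset\RR$ be a countable field. A tuple $\xi$ is \emph{generic over $K$} if its entries are algebraically independent over $K$. Almost every tuple is generic. For a generic $\xi$, each $\partial/\partial\xi_i$ extends from $K(\xi)$ to a $K$-derivation of $\RR$.

A polynomial on $\Theta$ is \emph{invariant} if it is unchanged by rescalings. Examples are the coordinates of $f^s_\theta(x)$ and of its derivatives in $x$. We write $J\pi$ for the Jacobian matrix of a family $\pi$ of polynomials.

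\begin{lem}\label{key}
Let $\pi,\tilde\pi$ be finite families of invariant polynomials with coefficients in $K$. Suppose that $\theta$ is generic over $K$, that $J\pi(\theta)$ has rank $D$, and that $\tilde\pi(\tth)=\pi(\theta)$. Then:
\begin{enumerate}
\item $J\tilde\pi(\tth)$ and $J\pi(\theta)$ have the same image;
\item no nonzero invariant polynomial with coefficients in $K$ vanishes at $\tth$.
\end{enumerate}
\end{lem}

\begin{proof}
At a parameter with nonzero biases, the infinitesimal rescalings are linearly independent, and they annihilate all invariant polynomials. So any family of invariant polynomials has rank at most $D$ on a dense set, hence everywhere. By the Jacobian criterion, any $D+1$ invariant polynomials are algebraically dependent over $K$.

Let $\partial$ be a $K$-derivation of $\RR$ extending $\partial/\partial\theta_i$. Applying it to $\pi(\theta)=\tilde\pi(\tth)$ shows that column $i$ of $J\pi(\theta)$ equals $J\tilde\pi(\tth)\,\partial\tth$. This gives one inclusion of the images, and the bound on the rank gives equality.

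By the Jacobian criterion again, $D$ entries of $\pi(\theta)$, say the first $D$, are algebraically independent. A nonzero invariant $\omega$ satisfies a nontrivial relation $\sum_jc_j(\tilde\pi_1,\dots,\tilde\pi_D)\,\omega^j=0$ with polynomials $c_j$ over $K$. After division by a power of $\omega$, we may assume $c_0\ne0$. If $\omega(\tth)=0$, then $c_0(\pi_1(\theta),\dots,\pi_D(\theta))=0$, a contradiction.
\end{proof}

\subsection{Obstructions to identifiability}

The next proposition proves the implication $1\Rightarrow2$ and the last assertion of Theorem \ref{main}.

\begin{prop}\label{obstruction}
If two consecutive hidden layers have width one, no parameter is identifiable from $\RR^d$. In any architecture, a fixed set of fewer than $D$ measurements identifies only a null set of parameters.
\end{prop}

\begin{proof}
If $f_\theta$ is constant, it is implemented with $M^{L+1}=0$ and arbitrary hidden layers, so $\theta$ is not identifiable. Otherwise, let $z$ be the preactivation of the first of the two neurons, and let the second compute $\sigma(w\sigma(z)+b)$. Then $z$ is not constant, and either $w>0$ or $w<0<b$. Equivalence preserves the sign of $b$, and preserves $z$ up to a positive factor. In each of the following cases we obtain an inequivalent parameter with the same function.
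\begin{itemize}
\item If $w>0>b$, then $\sigma(w\sigma(z)+b)=\sigma(\sigma(wz+b))$, and the new bias is zero.
\item If $w>0$ and $b\ge0$, we can replace $b$ by any nonnegative number and correct the next bias.
\item If $w<0<b$, then $\sigma(w\sigma(z)+b)=b-\sigma(b-\sigma(wz+b))$, and $wz+b$ is not a positive multiple of $z$.
\end{itemize}
For the second assertion, the measurement map is smooth and of constant rank near almost every $\theta$. If this rank is less than $D$, its level set has dimension greater than $\dim\Theta-D$. An equivalence class has dimension at most $\dim\Theta-D$, so it cannot contain the level set.
\end{proof}

\section{Proof of Theorem \ref{finite} and of its corollaries}

Fix a countable dense subset $\Omega'$ of $\Omega$, and let $K$ be the field generated by the coordinates of its points. We take $\theta$ generic over $K$. Every point of $\Omega'$ is then regular. If $\Rbf$ holds, it holds with a finite set $Y\subset\Omega'$, since regularity and maximal rank are open conditions. Let $F(\theta')=(f_{\theta'}(x))_{x\in Y}$.

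\subsection{Items 1 and 2}

Let $\cN$ be the set of parameters in which the vector of inward weights and bias of each hidden neuron has norm $0$ or $1$. It is closed, semialgebraic and of dimension $D$. Normalizing the layers in order shows that it meets every equivalence class.

Let $\hat\theta\in\cN$ satisfy $F(\hat\theta)=F(\theta)$. We apply Lemma \ref{key} to the polynomials given by the patterns of $\theta$ and $\hat\theta$ on $Y$. Each coordinate of the parameter, and each hidden preactivation at a point of $Y$, divides a nonzero invariant polynomial: it suffices to multiply by the weights along a suitable path. So none of them vanishes at $\hat\theta$. Near $\hat\theta$, the set $\cN$ is thus a manifold and $F$ is smooth of rank $D$. Since $F$ factors through the normalization, $F|_\cN$ is an immersion at $\hat\theta$.

The set of such $\hat\theta$ is therefore discrete, hence finite. For each $\hat\theta$ whose function differs from $f_\theta$ on $\Omega$, add to $Y$ a point of $\Omega'$ where they differ. The resulting set $X\subset\Omega'$ satisfies item 1.

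Let $Z$ be the set of finite limits of $F(\theta_n)$ with $\theta_n\in\cN$ and $\|\theta_n\|\to\infty$. It lies in a projection of $\overline G\setminus G$, where
\[
G=\big\{\big(\theta'/\sqrt{1+\|\theta'\|^2},\,F(\theta')\big):\theta'\in\cN\big\}.
\]
So $Z$ lies in a semialgebraic set of dimension less than $D$. The parameters at which $F$ is smooth of rank $D$ and takes a value in $Z$ thus form a null set. We discard these sets for the countably many choices of $Y$.

Now let $\theta$ be identifiable from $\Omega$. A sequence in $\cN$ whose values on $X$ tend to those of $f_\theta$ is bounded. By item 1, its limit points are among the finitely many $\hat\theta\in\cN$ equivalent to $\theta$. Near each of them, the immersion $F|_\cN$ has a Lipschitz inverse. So for $\delta$ small, the normalized form of $\tth$ is within $O(\delta)$ of some $\hat\theta$. Applying the linear map that permutes and rescales $\hat\theta$ into $\theta$ gives item 2.

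\subsection{Necessity of the condition $\Rbf$}

Let $V_s(\theta)$ be the affine span of the regular points of $\Omega$ with pattern $s$. It is spanned by finitely many points of $\Omega'$. Hence it takes countably many values, and $V_s(\theta')\supset V_s(\theta)$ for $\theta'$ near $\theta$. We claim that $V_s$ is constant near almost every $\theta$.

If $\Omega$ is semialgebraic, this holds because $\dim V_s$ is a semialgebraic function. If $\Omega$ is bounded, consider, for each value $V$ with $\Omega\not\subset V$, the continuous function
\[
m_V(\theta)=\sup_{x\in\Omega\setminus V}\ \min_{k,v}\ (2s^k_v-1)z^k_v(x),
\]
where the preactivations are computed with the pattern $s$. If $V_s(\theta)=V$, then $m_V(\theta)\le0$, and $V_s$ is locally constant when the inequality is strict. For fixed weights, there is a direction in the space of biases along which all the terms of the minimum increase at unit speed; it is found layer by layer. So $\{m_V=0\}$ is null by Fubini's theorem, which proves the claim.

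Almost every $\theta$ thus has a neighborhood $O$ on which all the $V_s$ are constant and the polynomial map $\Phi(\theta')=(f^s_{\theta'}|_{V_s})_s$ has constant rank. If $\Rbf$ fails, this rank is less than $D$. Then there is a path $\theta(t)$ in $O$, along which $\Phi$ is constant, from $\theta$ to an inequivalent parameter.

Fix $x\in\Omega$. It is regular for parameters arbitrarily close to $\theta(t)$. So there is a pattern $s$ with $x\in V_s$ and $f_{\theta(t)}(x)=f^s_{\theta(t)}(x)=f^s_\theta(x)$. The continuous map $t\mapsto f_{\theta(t)}(x)$ has finite range, hence is constant. So $\theta$ is not identifiable from $\Omega$. This completes the proof of Theorem \ref{finite}.

\subsection{Proof of Corollary \ref{corP}}

Let $\dot\theta$ be a direction in which $f_\theta(x)$ has zero derivative for all $x\in\Omega'$. We denote derivatives in this direction by dots. To prove $\Rbf$, it suffices to show that $\dot\theta$ is a sum of infinitesimal rescalings.

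Suppose by induction that $\dot\theta$ vanishes in the layers before $k\le L$. The set $a^{k-1}(\Omega')$ is dense in $\Omega_{k-1}$. So each affine piece of $g_{k-1}$ whose open activation region meets the interior of $\Omega_{k-1}$ has zero variation.

Let $z$ be a preactivation of layer $k$, viewed as a function on $\RR^{n_{k-1}}$. By $\Pbf.b)$, it vanishes at an interior point $y$ of $\Omega_{k-1}$. We can choose $y$ so that no other preactivation of a layer $\ge k$ vanishes there. Indeed, each of these contains its own generic bias, so none of its affine pieces vanishes on the whole hyperplane $\{z=0\}$. The two pieces of $g_{k-1}$ at $y$ differ by $\gamma z$, where $\gamma\neq0$ by $\Pbf.c)$. Hence $\dot\gamma z+\gamma\dot z=0$, and $\dot z$ is a multiple of $z$. After subtracting infinitesimal rescalings, $\dot\theta$ vanishes in layer $k$.

For $k=L$, the same identity then gives $\dot M^{L+1}=0$, and finally $\dot b^{L+1}=0$. So $\Rbf$ holds. The second assertion follows from Theorem \ref{finite} and \cite[Theorem 7]{BBM}.

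\subsection{Proof of Corollary \ref{risk}}

Almost every $\theta$ identifiable from $\Omega$ satisfies $\Rbf$. The sequence $(x_i)$ is almost surely dense in $\Omega$, so it can serve as $\Omega'$. By Fubini's theorem, almost every $\theta$ is almost surely generic over the corresponding field $K$. The proof of item 1 then gives a finite subset of the sequence from which $\theta$ is identifiable.

\section{Proof of Theorem \ref{main}}

By Proposition \ref{obstruction}, and since $3\Rightarrow1$ is clear, it remains to prove $2\Rightarrow3$. We assume $n_{L+1}=1$ until Section \ref{end}.

Call a hidden layer \emph{narrow} if it has width one, and \emph{wide} otherwise. No two narrow layers are consecutive. We number the wide layers $r=1,\dots,\rho$, possibly with $\rho=0$, and call $r$ a \emph{stage}. Their widths are $N_1,\dots,N_\rho$. When the stage is fixed, we write $N=N_r$.

\subsection{The sample}

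For $0\le j\le N$, define $s(j)\in\{0,1\}^N$ by
\[
s_v(j)=1\iff(v\text{ is odd and }j\ge v)\ \text{ or }\ (v\text{ is even and }j<v).
\]
Let $\eps_j=(-1)^j$, except that $\eps_N=0$ if $N$ is odd. Then
\begin{equation}\label{rel}
\sum_j\eps_j=1,\qquad\sum_j\eps_js(j)=0,\qquad s(j)-s(j-1)=\pm e_j.
\end{equation}
Hence $s(1),\dots,s(N)$ is a basis of $\RR^N$. Moreover $s(0)\ne0$, and $s_1(j)=1$ for $j\ge1$.

A \emph{word} $(j_1,\dots,j_r)$ stands for the following pattern: $s(j_i)$ at each stage $i\le r$, $s(1)$ at the later stages, and all narrow layers active. Appending the letter $1$ does not change this pattern. A word is \emph{core} if it has no letter $0$.

A \emph{site} consists of a word, a \emph{carrier}, and a position in the carrier. The carrier is either the line $\Lambda=\RR e_1$ or $\RR^d$. All quantities at a site are computed with the pattern of its word. The \emph{derivative} at a site is the derivative along its carrier, and the \emph{slope} is the derivative along $e_1$. Let $\cA_r$ be the space of affine functions of the input vector of the $r$-th wide layer. Its elements are functions of a position and of a word of length $r-1$.

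We now define sets of sites $X_0,\dots,X_\rho$; the positions are chosen later. The set $X_0$ has $d+1$ sites with the empty word. One of them, $p$, is carried by $\Lambda$. The others are carried by $\RR^d$, and one of these is called $q$.

At stage $r$ we select in $X_{r-1}$ two sites $p$ and $q$, a set $\cP\supset\{p,q\}$ of \emph{anchors}, and a set $\cM$ of \emph{moved} sites. In the table, $m=N_{r-1}$, and $p_i,q_i$ are the sites of stage $r-1$ named just below.
\[
\begin{array}{l|cccc}
\text{the $r$-th wide layer follows}&p&q&\cP&\cM\\\hline
\text{the input }(r=1)&p&q&X_0&\emptyset\\
\text{a narrow layer, }r=1&p&q&\{p,q\}&\emptyset\\
\text{a wide layer}&p_m&q_1&\{q_1,p_1,\dots,p_m\}&\emptyset\\
\text{a narrow layer, }r\ge2&p_m&q_m&\{p_m,q_m\}&\{q_1,\dots,q_{m-1}\}
\end{array}
\]
The set $X_r$ consists of:
\begin{itemize}
\item the sites of $X_{r-1}\setminus\cM$, with the letter $1$ appended;
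\item the sites of $\cM$, with the letter $2$ appended;
\item for each $j=2,\dots,N$, a copy of each anchor, with the letter $j$ appended;
\item a copy of $p$, with the letter $0$ appended.
\end{itemize}
A copy has the same carrier as the original, and its own position. \emph{Band $j$} of stage $r$ is the set of sites of $X_r$ with last letter $j$. The sites of band $j$ that come from $p$ and $q$ are called $p_j$ $(0\le j\le N)$ and $q_j$ $(1\le j\le N)$.

Let $E_0=X_0\setminus\{q\}$ and $E_r=X_r\setminus\{q_1,\dots,q_N\}$. Sites of $E_r$ are never moved. So $E_{r-1}$ is contained in band $1$ of $E_r$, and all these sets lie in $X:=X_\rho$. The only sites of $X$ that are not core are the sites $p_0$ of the various stages, with words $(N_1,\dots,N_{r-1},0,1,\dots,1)$.

We add a site $x^*$ with word $(0,\dots,0)$ and carrier $\RR^d$. For each narrow layer $k$, we add a point $y^{(k)}\in\RR^d$, at which this layer will be inactive. The full sample is
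\[
S=X\cup\{x^*\}\cup\{y^{(k)}:k\text{ narrow}\}.
\]
With no hidden layer, $D$ would be $d+1$. Appending a hidden layer of width $N$ after a layer of width $n$ increases $D$ by $(N-1)(n+1)+1$. This equals $|X_r|-|X_{r-1}|$ for a wide layer, and $1$ for a narrow one. Hence $|S|=D+1$.

If $\rho\ge1$ and $N_\rho$ is odd, band $N_\rho$ of stage $\rho$ is called the \emph{free band}. Let $\cC$ be $X\cup\{x^*\}$ with the free band, if any, removed.

\subsection{Model networks}

Let $t_1$ be the first input coordinate. In a \emph{model network}, the $r$-th wide layer has preactivations
\[
(-1)^{v+1}\Big(t_r-\frac{v-1}{N}\Big),\qquad 1\le v\le N.
\]
The breakpoints $(v-1)/N$ cut $\RR$ into intervals $B_0,\dots,B_N$, and the pattern on $B_j$ is $s(j)$.

We set $t_{r+1}=\varphi_r(t_r)$, where $\varphi_r$ is continuous with slope $\alpha_j$ on $B_j$, and $\sum_j\eps_j\alpha_j=0$. By \eqref{rel}, $t_{r+1}$ is an affine function of the activations, with coefficients $\alpha_v-\alpha_{v-1}$. A narrow layer $k$ receiving $t$ has preactivation $c_k-t$, and passes on $c_k-\sigma(c_k-t)=\min(t,c_k)$. The output is $t_{\rho+1}$, passed through layer $L$ if that layer is narrow.

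\begin{lem}\label{geometry}
There are a parameter, positions for the points of $S$, and a site $x^{(k)}\in X$ for each narrow layer $k$, with the following properties. They persist under small perturbations of the parameter and of the positions within their carriers.
\begin{itemize}
\item[(G1)] All points of $S$ are regular, and each site has the pattern of its word. At $y^{(k)}$, layer $k$ is the only layer without an active neuron. At each stage, $p_0,\dots,p_N$ are in monotone order on $\Lambda$.
\item[(G2)] We have $z^k(y^{(k)})<0<z^k(x^{(k)})\le z^k(x)<z^k(x^*)$ whenever $x$ is a core site of $X$, or $x=y^{(k')}$ with $k'>k$.
\item[(G3)] On $I_k=[z^k(y^{(k)}),z^k(x^{(k)})]$, no later preactivation vanishes, and the map $g_k$ from layer $k$ to the output is affine and injective.
\end{itemize}
\end{lem}

\begin{proof}
Take $\varphi_r(0)=\eta\ge0$ and $\varphi_r(j/N)=(-1)^{j+1}$ for $1\le j\le N$. For $\eta<1$, the slopes $\alpha_1,\dots,\alpha_N$ alternate in sign, and the relation between slopes gives $\alpha_0>0$. The function $\varphi_r$ maps $B_1$ onto $(\eta,1)$, and $B_j\cap(0,1)$ onto $(-1,1)$ for $j\ge2$. We ignore the narrow layers for now.

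For $\eta=0$, taking preimages shows that each core word is realized with all $t_r\in(0,1)$ and with $t_{\rho+1}\in(\frac12,1)$. The word of $x^*$ is realized with all $t_r<0$, including $t_{\rho+1}$. Both facts persist for small $\eta>0$. For small $\eta$, each value of $t_r$ in $(\frac12,1)$ is also attained with $t_i\in B_1$ for all $i<r$.

For the word $(N_1,\dots,N_{r-1},0,1,\dots,1)$, take $t_r<0$ so close to $0$ that $t_{r+1}\in(0,\eta)$. The later $t_i$ are then positive and $O(\eta)$, so they lie in $B_1$. This places all the sites. The order of $p_0,\dots,p_N$ is automatic, since $t_r$ is affine along $\Lambda$ on the word of $p$. After a perturbation, each $t_r$ is injective on $X$.

Consider the narrow layers from last to first. Let layer $k$ receive $t=t_r$, and let $x^{(k)}$ maximize $t$ on $X$. Then $t(x^{(k)})\in(\frac12,1)$. Choose
\[
t(x^{(k)})<c_k<t(y^{(k)})<1,
\]
so close together that the later layers keep the pattern of $x^{(k)}$ on the whole interval. Take $y^{(k)}$ with $t_i\in B_1$ for all $i<r$. This gives (G3).

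An earlier narrow layer receives some $t_i$ with $i<r$, because narrow layers are not consecutive. On $X$, this $t_i$ takes values in $B_{N_i}$, while $t_i(y^{(k)})\in B_1$ and $t_i(x^*)<0$. Properties (G1) and (G2) follow. All the inequalities are strict unless $x=x^{(k)}$, so they persist.
\end{proof}

From now on, $\theta$ and the positions are close to those of Lemma \ref{geometry}. We assume that the coordinates of $\theta$ and the free coordinates of the positions are jointly generic over $\QQ$.

\subsection{The rank of the sample}

\begin{lem}\label{rank}
The Jacobian of $\theta'\mapsto(f_{\theta'}(x))_{x\in S}$ has rank $D$ at $\theta$, and keeps this rank when any one site of $\cC$ is deleted. Moreover, an element of $\cA_r$ is determined by its values at the anchors, or at their copies in one band.
\end{lem}

\begin{proof}
With the patterns fixed, these assertions say that certain polynomials in the parameter and the positions do not vanish. We may therefore compute in any model network, with arbitrary positions and with the patterns given by the words. We take the slopes $\alpha_0,\alpha_2,\dots,\alpha_N$ of each stage generic.

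\medskip\noindent\emph{The anchors.} For generic positions, $\cA_r$ has a Lagrange basis $(e_x)_{x\in\cP}$, and each $e_x$ has nonzero slope on the word of $p$. This is clear if the layer follows the input. It is also clear after a narrow layer, where $\cA_r$ is spanned by $1$ and $t_r$.

After a wide layer, an element of $\cA_r$ is a continuous piecewise affine function of $t_{r-1}$, with arbitrary slopes on $B_1,\dots,B_m$. It is determined from left to right by two values in band $1$ and one value in each later band. The function $e_x$ is non-constant in the band of $x$, and nonzero at the next breakpoint. Since it vanishes at the anchor of the next band, it is non-constant there too, and so on up to band $m$.

\medskip\noindent\emph{A space of variations.} Let $T_0$ be the space of affine functions on $\RR^d$. Given $\psi\in T_{r-1}$, $\chi_2,\dots,\chi_N\in\cA_r$ and $\gamma\in\RR$, put $\chi_1=0$ and
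\[
\tau=\alpha_j(\psi+\chi_j)\ \text{ in band }j\ge1,\qquad
\tau=\alpha_0\psi+\gamma-\sum_{j\ge2}\eps_j\alpha_j\chi_j\ \text{ in band }0.
\]
Let $T_r$ be the space of these $\tau$. Each of them is a first-order variation of $t_{r+1}$. To see this, vary $t_r$ by $\psi$, add elements of $\cA_r$ to the preactivations of stage $r$, and add $\gamma$ to $t_{r+1}$. Since $s(1),\dots,s(N)$ is a basis, the added terms can be prescribed in bands $1$ to $N$. Band $0$ is then given by \eqref{rel}. In particular, $T_\rho$ consists of variations of the output.

\medskip\noindent\emph{Claim.} For generic slopes and positions, evaluation on $X_r$ is a bijection from $T_r$ to $\RR^{X_r}$. Let $(\tau_x)_{x\in X_r}$ be the dual basis, and let $u$ be a generic point of $\Lambda$ with word $(N_1,\dots,N_r)$. Then $\tau_x(x^*)\ne\tau_x(u)$ for all $x$. Moreover $\tau_x(x^*)\ne0$, unless $r\ge1$, $N$ is odd and $x$ is in band $N$.

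The claim is clear for $r=0$. For the induction step, it suffices to check it when the copies in bands $2,\dots,N$ have the same positions as their anchors. The position of $p_0$ remains free.

The values of $\tau$ in band $1$ give $\psi$ on $X_{r-1}\setminus\cM$, which contains $\cP$. The copies of the anchors then give the $\chi_j$. The moved sites give $\psi$ on $\cM$, and $p_0$ gives $\gamma$. All these values can be prescribed freely, so evaluation is bijective.

If $x=p_0$, then $\tau_x$ is $1$ in band $0$ and $0$ elsewhere, and the claim holds. Let $x\ne p_0$ be in band $j$. Rescale $\tau_x$ so that $(\psi+\chi_j)(x)=1$. Then $\psi$ and the $\chi_i$ depend neither on the slopes of stage $r$ nor on the positions of $p_0$, $x^*$ and $u$. Write $\Delta g=g(x^*)-g(p_0)$. Since $\tau_x(p_0)=0$,
\[
\tau_x(x^*)=\alpha_0\Delta\psi-\sum_{i\ge2}\eps_i\alpha_i\Delta\chi_i,\qquad
\tau_x(u)=\alpha_N(\psi+\chi_N)(u).
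\]
There are three cases.
\begin{itemize}
\item The site $x$ does not come from an anchor. Then all $\chi_i$ vanish, and $\psi$ is in the dual basis of stage $r-1$. By induction $\Delta\psi\ne0$. So $\alpha_0$ has a nonzero coefficient in $\tau_x(x^*)$ and in $\tau_x(x^*)-\tau_x(u)$.
\item The site $x$ comes from an anchor $x'$, and $\eps_j\ne0$. Then $\chi_i=\pm e_{x'}$ for $i=\max(j,2)$. In both expressions, the coefficient of $\alpha_i$ is a non-constant function of the position of $p_0$.
\item The site $x$ comes from an anchor $x'$, and $j=N$ is odd. Then $\psi=0$ and $\chi_N=e_{x'}$, and the other $\chi_i$ vanish. So $\tau_x(x^*)=0\ne\tau_x(u)$.
\end{itemize}
This proves the claim.

\medskip
By the claim for $r=\rho$, the rows of the Jacobian indexed by $X$ are independent, at a model network and hence at $\theta$. They remain so when a site of $X\cap\cC$ is replaced by $x^*$.

For a narrow layer $k$, consider the direction $\dot b^k=1$, $\dot b^{k+1}=-M^{k+1}$. It has no effect at the points where layer $k$ is active. Its effect at $y^{(k)}$ is nonzero by (G3). So each $y^{(k)}$ adds one to the rank, which gives $D$ in all cases.
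\end{proof}

\subsection{First-order information}

Let $\tth$ be any parameter with $f_{\tth}=f_\theta$ on $S$, and let $\tilde s(x)$ be its pattern at $x$. The derivatives and variations of $f_{\tth}$ at $x$ are understood to be those of $f^{\tilde s(x)}_{\tth}$.

\begin{lem}\label{jets}
\begin{enumerate}
\item The two networks have the same derivative at each site of $\cC$. No nonzero invariant polynomial over $\QQ$ vanishes at $\tth$.
\item For each direction at $\tth$, some direction at $\theta$ produces the same variation of the values and derivatives on $\cC$.
\item For $x\in\cC$, every $\tilde s^k(x)$ is nonzero. In particular, the narrow layers of $\tth$ are active on $\cC$. At each stage,
\begin{equation}\label{tensor}
\sum_j\eps_j\ \tilde s^1(p_j)\otimes\dots\otimes\tilde s^L(p_j)=0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be generated by the coordinates of the positions. Let $\pi,\tilde\pi$ be the polynomials giving the values on $S$. Lemma \ref{key} applies to them.

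Let $\xi$ be a free coordinate of $x\in\cC$. Take a derivation $\partial$ of $\RR$ with $\partial\xi=1$ that vanishes on $\theta$ and on all other coordinates of the positions. Applying it to $\pi(\theta)=\tilde\pi(\tth)$ gives
\[
\big(\partial_\xi f_\theta(x)-\partial_\xi f_{\tth}(x)\big)\,\mathbf 1_x=J\tilde\pi(\tth)\,\partial\tth\ \in\ \operatorname{Im}J\pi(\theta),
\]
where $\mathbf 1_x\in\RR^S$ is the indicator of $x$. By Lemma \ref{rank}, this image contains no nonzero vector supported on $x$. This proves item 1. Item 2 follows from Lemma \ref{key}, applied to the values on $S$ together with the derivatives on $\cC$.

The slope of $f^s_\theta$ is the sum, over the paths from the first input to the output, of $s^1_{v_1}\cdots s^L_{v_L}$ times the product of the weights along the path. These products are distinct invariant monomials. By item 1, their values at $\tth$ are linearly independent over $\QQ$. The slope of $f_\theta$ at a site is nonzero by genericity, so every $\tilde s^k(x)$ is nonzero. By \eqref{rel}, the slopes at the $p_j$ sum to zero with coefficients $\eps_j$. The $p_j$ with $\eps_j\ne0$ lie in $\cC$, so the same holds for $\tth$. This is \eqref{tensor}.
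\end{proof}

Fix a stage $r$. Let $a$ be the input vector of the $r$-th wide layer of $\theta$, and let $z_v$ be its preactivations. When the later letters are $1$, the output in band $j$ is
\begin{equation}\label{bands}
F_j=c+\sum_vs_v(j)\zeta_v=\lambda_j\cdot a+\text{constant},\qquad\zeta_v=w_vz_v.
\end{equation}
Here $c$ and $w_v\ne0$ depend only on the later layers. Neuron $1$ is active in bands $1$ and $2$, whereas neuron $2$ is active in band $1$ but not in band $2$. By genericity, $\lambda_{1,u}$ and $\lambda_{2,u}$ are therefore linearly independent over $\QQ$, for each input $u$.

Every preactivation of $\theta$ has nonzero slope on every word, and $s(1),\dots,s(N)$ is a basis. This gives the following fact.
\begin{itemize}
\item[(A)] An affine function of the activations of stage $r$ with zero slope at $p_1,\dots,p_N$ has zero linear part. The same holds for an affine function of the input with zero derivative on $E_0$, and for an affine function of a narrow layer with zero slope at one site.
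\end{itemize}
In particular, an element of $\cA_r$ is constant if its derivative vanishes on $\cP\setminus\{q\}$, or on the copy of this set in one band.

\begin{lem}\label{rational}
Let $r\ge1$. Suppose that, for some direction $\dot\theta$, the variation of the output has a rational value and zero derivative at each site of $E_r\cap\cC$. Then, for each band $j\ge1$ of stage $r$ other than the free band, $\dot F_j$ is a constant on the core words.
\end{lem}

\begin{proof}
We have $\dot F_j\in\lambda_j\cdot\dot a+\cA_r$. It suffices to show that, on the core words, the coordinates of $\dot a$ coincide with elements of $\cA_r$. Indeed, the same is then true of $\dot F_j$, which is constant by (A). We argue by induction on $r$.

Let $r=1$. If the layer follows the input, then $\dot a=0$. If it follows a narrow layer, then $\dot F_1$ is an affine function of the input with zero derivative on $E_0$. It is thus constant, and $\dot a\in\cA_1$.

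Let $r\ge2$ and $m=N_{r-1}$. The function $F_1$ is the output at stage $r-1$. By induction, $\dot F_1$ equals a constant $\kappa_i$ on the core words ending with $i$, for $1\le i\le m$.

Suppose the layer follows a narrow layer. Then $a$ is a scalar, and $\kappa_i\in\QQ$ since it is the value at the site $p_i$ of stage $r-1$. On the core words,
\[
\dot F_2=\frac{\lambda_2}{\lambda_1}\kappa_i+\chi,\qquad\chi\in\cA_r,
\]
and $\chi$ is constant by (A). Band $2$ of $E_r$ contains a core site for every $i$: the moved sites for $i<m$, and a copy of $p$ for $i=m$. So $(\lambda_2/\lambda_1)(\kappa_i-\kappa_m)\in\QQ$, which forces $\kappa_i=\kappa_m$. Hence $\dot a\in\cA_r$ on the core words.

Suppose the layer follows a wide layer, whose neurons we index by $u$. Since $s(1),\dots,s(m)$ is a basis, \eqref{bands} at stage $r-1$ shows that each $\dot\zeta_u$ is constant on the core words. Hence $\dot z_u=\mu_uz_u+\nu_u$ for some constants $\mu_u,\nu_u$. So $\dot a_u=\mu_ua_u+\nu_us_u(i)$ on the core words ending with $i$. For $j=1,2$, we get
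\[
\dot F_j=\sum_u\lambda_{j,u}\nu_us_u(i)+\chi_j,\qquad\chi_j\in\cA_r,
\]
and $\chi_j$ is constant by (A). For $u\ge2$, compare the sites of band $j$ that come from the anchors $p_{u-1}$ and $p_u$. This gives $\lambda_{j,u}\nu_u\in\QQ$ for both values of $j$, so $\nu_u=0$. Since $s_1(i)=1$ for $i\ge1$, we have $\dot a_u\in\cA_r$ on the core words for all $u$.
\end{proof}

\subsection{Identification of the parameters}

\paragraph{Step 1: the patterns of $\tth$.}
We show, by downward induction on $r\ge0$, that on $E_r\cap\cC$:
\begin{itemize}
\item the layers of $\tth$ after stage $r$ have constant patterns;
\item if $r\ge1$, the pattern of $\tth$ at stage $r$ depends only on the band.
\end{itemize}
The first assertion holds for $r=\rho$, since narrow layers are active on $\cC$. The two assertions for $r$ imply the first for $r-1$, since $E_{r-1}$ lies in band $1$. It remains to deduce the second assertion from the first.

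On $E_r\cap\cC$, the output of $\tth$ is $\tilde c+\sum_{v'}\tilde w_{v'}\sigma(\tilde z_{v'})$, where $v'$ runs over the neurons of stage $r$. The product of $\tilde w_{v'}$ and the bias of $v'$ is the value at $\tth$ of a nonzero invariant polynomial. So $\tilde w_{v'}\ne0$.

Vary the bias of $v'$ at speed $1/\tilde w_{v'}$. On $E_r\cap\cC$, this leaves the derivatives unchanged, and varies the values by the indicator that $v'$ is active. By Lemmas \ref{jets} and \ref{rational}, this indicator is constant on the core sites of each band.

Band $0$ has a single site. The other non-core sites are the $p_0$ of the earlier stages, which lie in band $1$. For such a stage, $p_1,p_2,\dots$ are core sites of band $1$, so they share the same pattern of $\tth$ at stage $r$. In \eqref{tensor}, the nonzero tensor of $p_0$ is thus a combination of tensors with a common factor in that layer. So it has this factor too, as required.

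\paragraph{Step 2: the wide layers.}
The \emph{linearized} network is obtained by replacing $\sigma$ by the identity in the narrow layers. On $\cC$, both networks coincide with their linearizations. We prove the following by induction on the layers, for the linearized networks and after replacing $\tth$ by an equivalent parameter:
\begin{itemize}
\item in a wide layer, $\tilde z^k=z^k$;
\item in a narrow layer, $\tilde z^k=\beta_kz^k+\beta'_k$ with $\beta_k\ne0$.
\end{itemize}

We first record a consequence. Suppose these relations hold up to a narrow layer $k$. Then
\begin{equation}\label{active}
\text{layer $k$ of $\tth$ is active at $x^{(k)}$, at the core sites of $X$, and at $y^{(k')}$ for $k'>k$.}
\end{equation}
Indeed, by induction the earlier narrow layers are active at all these points and at $y^{(k)}$; note that $x^{(k)}$ is core or belongs to $\cC$. So the relation $\tilde z^k=\beta_kz^k+\beta_k'$ holds there for the actual networks. Layer $k$ of $\tth$ is active at $x^*$. If it were inactive at $x^{(k)}$, then by (G2) it would be inactive at $y^{(k)}$ too. This would give $f_{\tth}(x^{(k)})=f_{\tth}(y^{(k)})$, contrary to (G3). So it is active at $x^{(k)}$, and (G2) gives \eqref{active}.

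\smallskip\noindent\emph{A narrow layer.} Let layer $k$ follow stage $r$, or the input if $r=0$. Assume $r<\rho$ or $\rho=0$, so that $E_r\subset\cC$. By Step 1, the two outputs on $E_r$ are non-constant affine functions of $z^k$ and $\tilde z^k$ respectively. They are thus affine functions of the same previous layer, and they agree to first order on $E_r$. By (A) they are equal, which gives the relation. The case $r=\rho\ge1$ is treated at the end of this step.

\smallskip\noindent\emph{A wide layer.} At stage $r$, the functions $\tilde\zeta_{v'}=\tilde w_{v'}\tilde z_{v'}$ belong to $\cA_r$ by induction. Let $N'=N-1$ if band $N$ is the free band, and $N'=N$ otherwise. For $0\le j\le N'$, let $\tilde s_{v'}(j)$ be the state of $v'$ in band $j$ of $E_r$, and put
\[
\tilde F_j=\tilde c+\sum_{v'}\tilde s_{v'}(j)\tilde\zeta_{v'}.
\]
Lemma \ref{jets} and (A) give $\tilde F_j=F_j$ for $1\le j\le N'$. We also have $\tilde F_0(p_0)=F_0(p_0)$.

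The sites $p_j$ are in monotone order on a line along which $\tilde z_{v'}$ is affine. So $\tilde s_{v'}(j)$ is monotone in $j$. The other layers of $\tth$ have the same pattern at $p_0,\dots,p_{N'}$, so \eqref{tensor} gives $\sum_j\eps_j\tilde s_{v'}(j)=0$. By \eqref{rel}, this sum equals $1$ for the constant sequence $1$ and for the sequences $1-s_v$. Hence $\tilde s_{v'}$ is either zero or equal to $s_v$ for some $v\le N'$. In the latter case we say that $v'$ has type $v$.

Let $\xi_v$ be the sum of the $\tilde\zeta_{v'}$ of type $v$. The differences of consecutive $F_j$ give $\xi_v=\zeta_v$ for $2\le v\le N'$. The value at $p_0$ then gives $\tilde c=c$, and $\tilde F_1=F_1$ gives $\xi_1=\zeta_1$. In particular, every type occurs.

If $N'=N$, each type occurs exactly once. If $v'$ has type $v$, then $\tilde\zeta_{v'}=\zeta_v$, and the two neurons are active in the same bands. So $\tilde z_{v'}$ is a positive multiple of $z_v$, as required.

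\smallskip\noindent\emph{The free band.} Suppose $N'=N-1$, so that $r=\rho$. The narrow layers of $\tth$ before this stage are active on the free band, by \eqref{active}. If layer $L$ is narrow, it is active there too. Indeed, where it is inactive, $f_{\tth}$ takes its global minimum or maximum. But by (G2), the values on the free band lie strictly between $f_\theta(y^{(L)})$ and $f_\theta(x^*)$.

A neuron that has a type changes state between $p_0$ and $p_{N-1}$. By monotonicity, it has the same state at $p_N$ as at $p_{N-1}$. Since $F_N(p_N)\ne F_{N-1}(p_N)$, some neuron $v'$ has no type. The other $N-1$ neurons therefore have distinct types, and are identified as above. At each site of the free band, we are left with
\[
\tilde w_{v'}\sigma(\tilde z_{v'})=\zeta_N\ne0.
\]
So $v'$ is active on the free band, and $\tilde\zeta_{v'}=\zeta_N$ by Lemma \ref{rank}. This identifies the last neuron.

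\smallskip
After stage $\rho$, the two linearized outputs are equal. If layer $L$ is narrow, this gives the relation between $\tilde z^L$ and $z^L$. The induction is complete, and \eqref{active} holds for every narrow layer.

\paragraph{Step 3: the narrow layers.}
By Step 2, the network $\tth$ performs the computation of $\theta$ with $\sigma(z^k)$ replaced, in each narrow layer, by
\[
\max(z^k,\gamma_k)\ \text{ if }\beta_k>0,\qquad\min(z^k,\gamma_k)\ \text{ if }\beta_k<0,\qquad\text{where }\gamma_k=-\beta'_k/\beta_k.
\]
We show that $\beta_k>0$ and $\gamma_k=0$, going from the last narrow layer to the first.

By \eqref{active}, the earlier narrow layers are active at $y^{(k)}$, and layer $k$ is active at $x^{(k)}$. So the value passed on by layer $k$ at $y^{(k)}$ lies in $I_k$. By induction, the later layers of $\tth$ compute $g_k$, which is injective on $I_k$. This value is therefore the one passed on by $\theta$, namely $0$. Since $z^k(y^{(k)})<0$, we must have $\beta_k>0$ and $\gamma_k=0$.

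After rescaling the narrow layers, the two networks have the same preactivations and the same output on $\RR^d$. By (A), the constant $1$ and the activations of any one layer are linearly independent. The parameters are thus equal, and so $\theta$ is identifiable from $S$.

\subsection{End of the proof}\label{end}

Fix generic positions close to those of Lemma \ref{geometry}. We have shown that almost every $\theta$ in a nonempty open set is identifiable from $S$. The set of parameters identifiable from $S$ is semialgebraic, so it contains a nonempty open set. Composing with an invertible affine map of the input moves $S$ into $\Omega$. This proves item 3 when $n_{L+1}=1$.

For several outputs, we apply this result to the first output, which identifies all the hidden layers. By (A), there are $n_L+1$ points of $\Omega$ at which the vectors $(1,a^L)$ are linearly independent, and this persists near a given $\theta$. Each further output is determined by its values at these points. Each further output also increases $D$ by $n_L+1$. The total number of measurements is thus $D+1$. \qed

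\end{document}
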